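\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\sdp}{\mathrm{sdp}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\glp}{g_{\mathrm{lp}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\minF}{\textnormal{\textsc{MinCSP}}(\F)}

\title{Detecting Essential Constraints over Arbitrary Finite Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

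\begin{document}
\maketitle

\begin{abstract}
In $\minF$ one deletes as few constraint applications as possible to make a formula over the constraint set $\F$ satisfiable. An application is \emph{$c$-essential} if every $c$-approximate solution deletes it. Jansen and Verhaegh determined the Boolean sets $\F$ for which $c$-essential applications can be detected in polynomial time for some constant $c$. We extend their dichotomy to all finite constraint sets over all finite domains, and we locate the best constant up to an additive~$1$. To each $\F$ we attach an integrality gap $g\in[1,\infty]$. Detection takes polynomial time for $c\ge g+1$, and it is NP-hard for $c<g$ under the Unique Games Conjecture. When $\F$ contains equality, we characterize finiteness of $g$ by polymorphisms. For bijunctive constraints with $d$ clauses we improve the constant $2d^2+1$ to $2d+1$, which is optimal under the same conjecture. We also remove the conjecture from the Boolean dichotomy, and we show that on larger domains detection can be hard for problems that are fixed-parameter tractable.
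\end{abstract}

\section{Introduction}

A \emph{constraint set} $\F$ over a finite domain $D$ is a finite set of non-empty relations on $D$. An \emph{$\F$-formula} is a list of \emph{constraint applications} $R(v_1,\dots,v_r)$, where $R\in\F$ and the variables $v_i$ need not be distinct. An assignment $s$ of values in $D$ satisfies the application if $(s(v_1),\dots,s(v_r))\in R$. Many cut and deletion problems are special cases of the following problem.

\medskip\noindent\fbox{\parbox{0.97\textwidth}{\textsc{Weighted} $\minF$\\
\textbf{Input:} An $\F$-formula $F$ whose applications carry positive integer weights, given in unary.\\
\textbf{Task:} Among all sets $X$ of applications for which $F-X$ is satisfiable, find a lightest one.}}\medskip

Any set $X$ with $F-X$ satisfiable is a \emph{solution}, and $\opt(F)$ is the least weight of a solution. In $\minF$ all weights are $1$.

\paragraph{Essential constraint applications}
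Bumpus, Jansen and de Kroon~\cite{BJK} proposed to measure a preprocessing algorithm by the parts of a solution that it is guaranteed to find. Jansen and Verhaegh~\cite{JV} carried this idea from graphs to CSPs. For $c\ge1$, an application is \emph{$c$-essential} if it lies in every solution of weight at most $c\cdot\opt(F)$.

\medskip\noindent\fbox{\parbox{0.97\textwidth}{\textsc{$c$-essential Detection for (Weighted)} $\minF$\\
\textbf{Input:} A (weighted) $\F$-formula $F$ and an integer $k$.\\
\textbf{Task:} Output a set $S$ of applications with the following properties.\\
(G1) If $\opt(F)\le k$, then $S$ is a subset of an optimal solution.\\
(G2) If $\opt(F)=k$, then every $c$-essential application belongs to $S$.}}\medskip

With a polynomial-time detection algorithm, a fixed-parameter tractable (FPT) algorithm parameterized by solution size pays only for the non-essential part of the solution~\cite[Theorem~5.1]{BJK}. An algorithm for $c$ also works for every larger constant, so one wants $c$ to be small.

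The main theorem of~\cite{JV} concerns $D=\{0,1\}$. Detection takes polynomial time for some constant $c$ if $\F$ is $0$-valid, $1$-valid, IHS-B or bijunctive. Otherwise it is NP-hard for every $c$, where the affine case relies on the Unique Games Conjecture (UGC). That paper closes with four questions. What happens over larger domains? What is the best constant, in particular for bijunctive sets? Can the UGC be avoided? Is it an accident that the tractable sets are those with a constant-factor FPT approximation~\cite{BEM}? We address all four.

\paragraph{Our results and other dichotomies}
Suppose that $F-C$ is satisfiable for a single application $C$. Compare the cheapest solution that keeps $C$ with the value of the basic semidefinite relaxation, in which the variables of $C$ are fixed to values satisfying $C$. The worst ratio between the two is the \emph{repair gap} $g(\F)\in[1,\infty]$. It is defined formally in Section~\ref{sec:prelim}, as are the polymorphisms in the last part of our main theorem.

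\begin{theorem}\label{thm:main}
Let $\F$ be a finite constraint set over any finite domain, and let $g=g(\F)$.
\begin{enumerate}
\item If $g<\infty$, then \textsc{$(g+1)$-essential Detection for Weighted} $\minF$ is solvable in polynomial time.
\item For every constant $1\le c<g$, \textsc{$c$-essential Detection for} $\minF$ is NP-hard under the UGC. In particular, if $g=\infty$, then it is hard for every constant $c$.
\item If $\F$ contains the equality relation, then $g$ equals the repair gap of the basic linear relaxation, and $g<\infty$ if and only if $\F$ has Lipschitz anchored polymorphisms.
\end{enumerate}
\end{theorem}

Thus one algorithm covers every tractable constraint set, and its constant is within $1$ of the best possible. Over the Boolean domain we can say more. A \emph{2-clause} is a disjunction of two literals, possibly equal, and a \emph{bijunctive} relation is a conjunction of 2-clauses.

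\begin{theorem}\label{thm:boolean}
Let $\F$ be a finite Boolean constraint set.
\begin{enumerate}
\item If each relation in $\F$ has arity at most $r$ and is a conjunction of at most $d$ 2-clauses, where $d,r\ge1$, then $(2\min\{d,r\}+1)$-essential detection is solvable in polynomial time.
\item If $\F$ contains the relations $x\vee y$, $\neg x\vee y$ and $\neg x\vee\neg y$, then $c$-essential detection is NP-hard under the UGC for every $1\le c<g(\F)+1$. For each $d\ge1$ there is such a set with $g(\F)=2d$ whose relations are conjunctions of at most $d$ 2-clauses.
\item If $\F$ is affine but not $0$-valid, $1$-valid or bijunctive, then $c$-essential detection is NP-hard for every $c\ge1$, without any conjecture.
\end{enumerate}
\end{theorem}

The previous constant for Part~1 was $2d^2+1$~\cite{JV}. Part~2 shows that $2d+1$ is optimal and that the $+1$ in Theorem~\ref{thm:main} cannot be dropped. For \textsc{Min 2CNF-Deletion} the threshold is exactly~$3$. Part~3 makes the Boolean dichotomy unconditional. It carries out a referee's suggestion recorded in~\cite{JV}, and we include it for completeness.

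Finally, let $\F_m$ consist of the non-empty relations $\alpha x+\beta y=\gamma$ over $\Z_m$, for $m\ge 2$. Let $\omega(m)$ count the distinct primes dividing $m$.

\begin{theorem}\label{thm:lin}
If $m$ is squarefree, then $(2\omega(m)+1)$-essential detection for $\textsc{MinCSP}(\F_m)$ is solvable in polynomial time. Otherwise $c$-essential detection is NP-hard under the UGC for every $c\ge1$.
\end{theorem}

Dabrowski et al.~\cite{DJOOW} give an FPT $\omega(m)$-approximation for $\textsc{MinCSP}(\F_m)$ for every $m$, which is an exact algorithm for $m=4$. So the agreement between detection and FPT approximation does not extend beyond the Boolean domain.

The closest analogues of Theorem~\ref{thm:main} concern polynomial-time approximation. Raghavendra~\cite{Rag} showed that semidefinite gaps yield UGC-hardness for every CSP. Ene, Vondr\'ak and Wu~\cite{EVW} showed the same for linear gaps of MinCSPs with equality. Dalmau, Krokhin and Manokaran~\cite{DKM} characterized finite linear gaps by Lipschitz distributions on symmetric polymorphisms. The boundary for detection is different: \textsc{Min 2CNF-Deletion} has an unbounded ordinary gap, but its repair gap is~$2$. A proof of the UGC has recently been announced~\cite{OAI}. We do not use it, and we mark each statement that depends on the conjecture.

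\paragraph{Techniques}
The algorithm follows a principle from~\cite[Theorem~4.1]{BJK} and~\cite{JVrev}: for vertex deletion problems, it suffices to bound an integrality gap on instances that one deletion solves. Our main contribution is a converse for MinCSPs. We run Raghavendra's reduction on a gap instance, but keep a single copy of each variable of $C$. The analysis shows that the resulting formula is still satisfiable without $C$, and that it is expensive however $C$ is satisfied. For the exact threshold we add a switch that forces a known assignment whenever the target application is deleted.

Part~3 of Theorem~\ref{thm:main} adapts the duality argument of~\cite{DKM}. Our polymorphisms have an extra argument that holds a default value, much as in look-ahead arc consistency~\cite{CD}. The threshold rounding for 2-clauses is related to the half-integral relaxations of~\cite{IWY}, which~\cite{JV} proposed as a route to a better constant.

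\paragraph{Organization}
Section~\ref{sec:prelim} defines the relaxations and polymorphisms. Section~\ref{sec:pos} gives the algorithm and upper bounds on the gap. Section~\ref{sec:hard} gives the lower bounds, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We fix $\F$ and let $r$ bound its arities. The applications of a formula are written $C_j=R_j(v_{j,1},\dots,v_{j,r_j})$. The weight of $C_j$ is $w_j$, and its set of variables is $S_j$. We write $\dist$ for total variation distance and $\one_a$ for the point mass at $a$.

Let $\cost_F(s)$ be the weight of the applications that $s$ violates. The optimal solutions are exactly the sets violated by assignments of minimum cost. For an application $C$ of $F$, let $\opt(F,C)$ be the least cost of an assignment satisfying $C$, or $\infty$ if there is none. Then $C$ is $c$-essential if and only if $\opt(F,C)>c\cdot\opt(F)$.

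All our reductions end with the following step.

\begin{observation}\label{obs:hard}
Suppose a polynomial-time reduction from an NP-hard promise problem outputs a weighted $\F$-formula $F$, an application $C$ in it, and an integer $k$, such that:
\begin{itemize}
\item for yes-instances, $\opt(F)\le k$ and $C$ lies in no optimal solution;
\item for no-instances, $\opt(F)=k$ and $\opt(F,C)>ck$.
\end{itemize}
Then \textsc{$c$-essential Detection for} $\minF$ is NP-hard.
\end{observation}
\begin{proof}
Replace each application of weight $w$ by $w$ unweighted copies. No assignment changes its cost. By (G1) and (G2), the output of a detection algorithm contains a copy of $C$ exactly for no-instances.
\end{proof}

\subsection{Relaxations and the repair gap}

A \emph{fractional assignment} of $F$ consists of a distribution $\mu_v$ on $D$ for each variable $v$, and a distribution $\mu_j$ on $D^{r_j}$ for each $C_j$ whose $i$-th marginal is $\mu_{v_{j,i}}$. Its cost is $\sum_j w_jz_j$, where $z_j=\mu_j(D^{r_j}\setminus R_j)$.

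It is a \emph{vector assignment} if there are a unit vector $b_0$ and vectors $b_{v,a}$, for $a\in D$, with
\[
\langle b_0,b_{v,a}\rangle=\mu_v(a),\qquad
\langle b_{v_{j,i},a},b_{v_{j,i'},a'}\rangle=\Pr_{x\sim\mu_j}[x_i=a,\ x_{i'}=a']
\]
for all indices, including $i=i'$. These equations imply $\sum_a b_{v,a}=b_0$. They also imply that positions holding the same variable agree almost surely. In a vector assignment we may therefore regard $\mu_j$ as a distribution on $D^{S_j}$.

A fractional assignment \emph{pins} $C$ if some assignment $t$ to the variables of $C$ satisfies $C$ and has $\mu_v=\one_{t(v)}$ for each of these variables. Let $\lp(F,C)$ and $\sdp(F,C)$ be the least cost of a fractional assignment and of a vector assignment, respectively, that pins $C$. Then
\[
\lp(F,C)\le\sdp(F,C)\le\opt(F,C),
\]
and none of the three values increases when other applications are deleted.

\begin{definition}
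A pair $(F,C)$ is a \emph{repair instance} if both $F-C$ and the single application $C$ are satisfiable. The \emph{repair gap} $g(\F)$ is the least $g\ge1$ such that $\opt(F,C)\le g\cdot\sdp(F,C)$ for all weighted repair instances over $\F$. It is $\infty$ if no such number exists. We define $\glp(\F)$ in the same way with $\lp$ in place of $\sdp$. Thus $g(\F)\le\glp(\F)$.
\end{definition}

We need two standard facts about the semidefinite program.

\begin{lemma}\label{lem:sdp}
The value $\sdp(F,C)$ can be computed within any fixed additive error in polynomial time. Every vector assignment is a limit of vector assignments in which each $\mu_j$ is rational and has full support on $D^{S_j}$.
\end{lemma}
\begin{proof}
Fix $a_0\in D$. A vector assignment is described by the distributions $\mu_j$ on $D^{S_j}$ and the Gram matrix $M$ of $b_0$ and the $b_{v,a}$ with $a\ne a_0$. The conditions are rational linear equations, $\mu_j\ge0$ and $M\succeq0$. A uniformly random assignment gives a feasible point at which all entries of the $\mu_j$ are at least $|D|^{-r}$ and all eigenvalues of $M$ are at least inverse polynomial. Mixing with this point and then perturbing inside the rational affine space proves the second statement.

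For the first, substitute each of the constantly many choices of $t$. The same point for the remaining variables supplies the inner ball that the ellipsoid method requires~\cite{GLS}.
\end{proof}

\subsection{Anchored polymorphisms}

A \emph{polymorphism} of $\F$ is an operation on $D$ that, applied coordinatewise to tuples of any $R\in\F$, returns a tuple of $R$. Let $\Delta_N$ be the set of distributions on $D$ whose probabilities are multiples of $1/N$. If $f(y;x_1,\dots,x_N)$ is symmetric in $x_1,\dots,x_N$, we write it as $f(y;\mu)$, where $\mu\in\Delta_N$ is the empirical distribution of the $x_i$.

\begin{definition}
A polymorphism $f(y;x_1,\dots,x_N)$ is \emph{anchored} if it is symmetric in $x_1,\dots,x_N$ and $f(y;\one_x)=f(x;\one_x)$ for all $x,y\in D$. We say that $\F$ has \emph{$K$-Lipschitz anchored polymorphisms} if for every $N\ge1$ there is a distribution on anchored polymorphisms of arity $N+1$ with
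\[
\Pr_f[f(y;\mu)\ne f(y;\mu')]\le K\cdot\dist(\mu,\mu')\qquad\text{for all }y\in D,\ \mu,\mu'\in\Delta_N .
\]
We say that $\F$ has \emph{Lipschitz anchored polymorphisms} if this holds for some constant $K$.
\end{definition}

One may think of $x_1,\dots,x_N$ as votes and of $y$ as a default that is ignored when the vote is unanimous.

\section{Positive results}\label{sec:pos}

We start with Part~1 of Theorem~\ref{thm:main}. The algorithm never rounds the relaxation, so it is enough that good assignments exist.

\begin{lemma}\label{lem:alg}
If $g=g(\F)<\infty$, then \textsc{$(g+1)$-essential Detection for Weighted} $\minF$ is solvable in polynomial time.
\end{lemma}
\begin{proof}
Fix a rational $0<\eps\le1/(2g)$. Given $F$ and $k$, put in $S$ all applications that are unsatisfiable on their own. For every other application $C$, estimate $\sdp(F,C)$ within $\eps$, and put $C$ in $S$ if the estimate exceeds $k+\eps$.

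Every $C\in S$ has $\opt(F,C)>k$. If $\opt(F)\le k$, it therefore lies in every optimal solution. This gives (G1).

For (G2), let $\opt(F)=k$, and let $C$ be $(g+1)$-essential and satisfiable on its own. Take an optimal solution $X$, which must contain $C$, and let $F'=F-(X\setminus\{C\})$. Then $(F',C)$ is a repair instance, and $X\setminus\{C\}$ weighs at most $k-1$. Hence
\[
(g+1)k<\opt(F,C)\le k-1+\opt(F',C)\le k-1+g\cdot\sdp(F,C).
\]
So $\sdp(F,C)>k+1/g\ge k+2\eps$, and $C\in S$.
\end{proof}

The next three lemmas bound the gap. In each proof, $(F,C)$ is a repair instance, $s$ satisfies $F-C$, and $\mu$ is an optimal rational fractional assignment that pins $C$ to $t$. We build a random assignment $\sigma$ that satisfies $C$. If it violates each other $C_j$ with probability at most $\kappa z_j$, then $\opt(F,C)\le\kappa\cdot\lp(F,C)$.

\begin{lemma}\label{lem:round}
If $\F$ has $K$-Lipschitz anchored polymorphisms, then $\glp(\F)\le\max\{1,Kr\}$.
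\end{lemma}
\begin{proof}
Let $N$ be a common denominator of all probabilities in $\mu$. Draw $f$ of arity $N+1$ and set $\sigma(v)=f(s(v);\mu_v)$. On the variables of $C$ we have $\sigma(v)=f(t(v);t(v),\dots,t(v))$, so $\sigma$ satisfies $C$.

Consider $C_j\ne C$. Move the mass $z_j$ that $\mu_j$ places outside $R_j$ to the tuple given by $s$. The result is the empirical distribution of $N$ tuples of $R_j$, and its marginals $\mu'_i$ satisfy $\dist(\mu'_i,\mu_{v_{j,i}})\le z_j$. The tuple $(f(s(v_{j,i});\mu'_i))_i$ therefore lies in $R_j$. It differs from the tuple given by $\sigma$ with probability at most $rKz_j$.
\end{proof}

For $\theta\in(\frac12,1)$, let $f_\theta(y;\nu)$ be the value $a$ with $\nu(a)>\theta$ if there is one, and $y$ otherwise. Below, $\theta$ is uniform in $(\frac12,1)$, so it falls in a given interval of length $z$ with probability at most $2z$.

\begin{lemma}\label{lem:bij}
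If each relation in $\F$ has arity at most $r$ and is a conjunction of at most $d$ 2-clauses, where $d,r\ge1$, then $\glp(\F)\le2\min\{d,r\}$.
\end{lemma}
\begin{proof}
Set $\sigma(v)=f_\theta(s(v);\mu_v)$. This agrees with $t$ on the variables of $C$. Let $\ell\vee\ell'$ be a clause of $C_j\ne C$, where $s$ makes $\ell$ true. If $\sigma$ makes both literals false, then
\[
\Pr_{\mu_j}[\ell'\text{ is true}]\le\theta<\Pr_{\mu_j}[\ell\text{ is false}].
\]
This interval has length at most $\Pr_{\mu_j}[\text{both are false}]\le z_j$. A union bound over the clauses shows that $C_j$ is violated with probability at most $2dz_j$.

The same computation with $z_j=0$ shows that $f_\theta$, restricted to $\Delta_N$, is a polymorphism, and it is clearly anchored. Since $f_\theta(y;\nu)\ne y$ exactly when $\nu(1-y)>\theta$, the distribution of $f_\theta$ is $2$-Lipschitz. Lemma~\ref{lem:round} now gives the bound $2r$.
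\end{proof}

\begin{lemma}\label{lem:sqfree}
If $m$ is squarefree, then $\glp(\F_m)\le2\omega(m)$.
\end{lemma}
\begin{proof}
For each prime $p\mid m$, define $\sigma(v)\bmod p$ by applying $f_\theta$ to the reductions of $s(v)$ and $\mu_v$ modulo $p$. By the Chinese remainder theorem this defines $\sigma$, and $\sigma$ agrees with $t$ on the variables of $C$. It suffices to show that $C_j\ne C$ fails modulo $p$ with probability at most $2z_j$.

Modulo $p$, the equation is trivial, or fixes one position, or has the form $y=\psi(x)$ for a permutation $\psi$. If it fixes a position, then $s$ has the right value there. A failure requires a wrong value of mass above $\theta$, and hence $\theta<z_j$.

In the last case let $\nu,\nu'$ be the two marginals modulo $p$. Choose $a$ to maximize $\max\{\nu(a),\nu'(\psi(a))\}$. If $\theta$ is at least both numbers, then both positions keep their values from $s$. If $\theta$ is below both, they receive $a$ and $\psi(a)$. A failure thus requires $\theta$ to lie between the two numbers, which differ by at most $z_j$.
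\end{proof}

With Lemma~\ref{lem:alg}, these bounds prove Part~1 of Theorem~\ref{thm:boolean} and the first half of Theorem~\ref{thm:lin}.

\section{Hardness results}\label{sec:hard}

We first turn a fixed gap instance into a reduction. We then treat constraint sets with equality, sets containing the 2-clauses, and affine Boolean sets.

\subsection{Lifting a gap instance}

A \emph{unique game} is a bipartite multigraph on sides $U,U'$, with a permutation $\pi_{uu'}$ of $[n]$ on each edge. A labeling $\ell\colon U\cup U'\to[n]$ satisfies the edge if $\ell(u)=\pi_{uu'}(\ell(u'))$. The UGC~\cite{Khot} asserts that for every $\delta>0$ there is an $n$ for which the following two cases are NP-hard to distinguish: some labeling satisfies at least a $1-\delta$ fraction of the edges (yes), or none satisfies more than a $\delta$ fraction (no). One may assume that all vertices of $U$ have the same degree~\cite{KR}.

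We also use the invariance principle. Let $(\Omega,\nu)$ be a finite probability space of full support, with an orthonormal basis $1=\chi_0,\chi_1,\dots$ of $L^2(\nu)$. A function $f$ on $\Omega^n$ is a polynomial in the $\chi_q(x_i)$, $q\ge1$, with at most one factor for each $i$ in each monomial. Its \emph{Gaussian version} $f^G$ replaces these variables by independent standard Gaussians. This preserves the $L^2$ norm. The influence of coordinate $i$ is $\Inf_i(f)=\E\|f-\E_{x_i}f\|^2$. These notions apply to vector-valued functions as well.

\begin{lemma}[{\cite[Section~3]{IM}, extending \cite{MOO}}]\label{lem:inv}
Fix $(\Omega,\nu)$, integers $L$ and $p$, a Lipschitz function $\Psi\colon\R^p\to\R$, and $\eta>0$. There is a $\tau>0$ with the following property. For every $n$ and every $f\colon\Omega^n\to\R^p$ whose components have degree at most $L$, variance at most $1$ and all influences at most $\tau$, we have $|\E\Psi(f)-\E\Psi(f^G)|\le\eta$.
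\end{lemma}

The construction in the next proof is Raghavendra's~\cite{Rag}. His theorem compares optimal values only, whereas we need Property~(L1) and control over the variables of $C$. We therefore give the full analysis.

\begin{lemma}\label{lem:lift}
Assume the UGC. Fix a weighted $\F$-formula $F$, an application $C$ in it with variable set $Z$, a positive integer $Q_0$, and reals $\lambda>\sdp(F,C)$ and $\beta<\opt(F,C)<\infty$. There are an assignment $t$ to $Z$ satisfying $C$ and a polynomial-time reduction from an NP-hard promise problem with the following output: a weighted $\F$-formula $G$ whose variable set contains $Z$, a polynomially bounded positive multiple $Q$ of $Q_0$, and a map $\phi$ from the variables of $G$ to those of $F$ that fixes $Z$. They satisfy:
\begin{enumerate}[(L1)]
\item $\cost_G(s\circ\phi)=Q\cdot\cost_{F-C}(s)$ for every assignment $s$ of $F$;
\item for yes-instances, some extension $\sigma$ of $t$ has $\cost_G(\sigma)<Q\lambda$;
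\item for no-instances, every $\sigma$ that satisfies $C$ has $\cost_G(\sigma)>Q\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the variable set of $F$ and $W$ its total weight. Take a vector assignment $\mu^*$ of cost $\lambda_0<\lambda$ that pins $C$ to some $t$. Choose $\eta>0$ with
\[
\lambda_0+2\eta W<\lambda\qquad\text{and}\qquad\beta+\eta W<\opt(F,C).
\]
By Lemma~\ref{lem:sdp} there is a vector assignment $\mu$, with vectors $b_0,b_{v,a}$, such that each $\mu_j$ is rational, has full support on $D^{S_j}$, and is within distance $\eta$ of $\mu^*_j$. Fix a rational $0<\eps<1$ with $r\eps\le\eta/2$. We reduce from unique games with a parameter $\delta\le\eta/(2r)$ that is chosen below.

We first build a formula $G_0$ on the variables $(u',v,x)\in U'\times V\times D^n$, and we put $\phi(u',v,x)=v$. For each $C_j\ne C$, a random application \emph{of type $j$} is generated as follows.
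\begin{enumerate}
\item Choose $u\in U$ uniformly. For each $v\in S_j$ independently, choose a uniform edge $uu'_v$ at $u$.
\item Choose $x_v\in D^n$ for $v\in S_j$ by drawing the columns $(x_{v,i})_{v\in S_j}$, $i\in[n]$, independently from $\mu_j$.
\item Obtain $\tilde x_v$ from $x_v$ by resampling each entry from $\mu_v$, independently with probability $\eps$.
\item Output $C_j$ with each $v$ replaced by $(u'_v,v,\tilde x_v\circ\pi_{uu'_v})$, where $(x\circ\pi)_i=x_{\pi(i)}$.
\end{enumerate}
Each outcome enters $G_0$ with weight $Qw_j$ times its probability. There are polynomially many outcomes, and their probabilities have a polynomially bounded common denominator. So a polynomially bounded multiple $Q$ of $Q_0$ makes all weights integral.

To obtain $G$, identify all variables in $\phi^{-1}(z)$ with the single variable $z$, for each $z\in Z$. Applications of type $j$ have total weight $Qw_j$, so (L1) holds.

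For an assignment $\sigma$ of $G_0$, let $\sigma_j$ be the distribution on $D^{S_j}$ of its values on a random application of type $j$.

\begin{claim}\label{clm:yes}
For a yes-instance there is an assignment $\sigma$ of $G_0$ with $\dist(\sigma_j,\mu_j)\le\eta$ for all types $j$.
\end{claim}
\begin{proof}
Take a labeling $\ell$ satisfying a $1-\delta$ fraction of the edges, and set $\sigma(u',v,x)=x_{\ell(u')}$. Except with probability $r(\delta+\eps)\le\eta$, all chosen edges are satisfied and no entry in column $\ell(u)$ is resampled. In that event the values of $\sigma$ are $(x_{v,\ell(u)})_{v\in S_j}$. This column has distribution $\mu_j$.
\end{proof}

\begin{claim}\label{clm:no}
Let $\delta$ be small enough. For a no-instance and any assignment $\sigma$ of $G_0$, there is a random assignment $s$ of $F$ whose distribution on $S_j$ is within distance $\eta$ of $\sigma_j$ for all types $j$.
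\end{claim}
\begin{proof}
View distributions on $D$ as points of the simplex in $\R^D$. Let $f_{u',v}(x)$ be the distribution of $\sigma(u',v,\tilde x)$, where $\tilde x$ arises from $x$ as in Step~3. Put
\[
h_{u,v}(x)=\E_{uu'}\,f_{u',v}(x\circ\pi_{uu'}),
\]
where the average is over the edges at $u$. We regard these as functions on $(D,\mu_v)^n$. Given $u$ and the $x_v$, the values of $\sigma$ on the application are independent. Hence for $\alpha\in D^{S_j}$,
\begin{equation}\label{eq:law}
\sigma_j(\alpha)=\E_u\,\E_x\prod_{v\in S_j}h_{u,v}(x_v)(\alpha_v).
\end{equation}
Resampling multiplies the degree-$q$ part of a function by $(1-\eps)^q$. Therefore $\sum_i\Inf_i(f_{u',v})\le\max_q q(1-\eps)^{2q}\le1/\eps$. Likewise, the part of $h_{u,v}$ of degree above $L$ has norm at most $(1-\eps)^L$.

Let $P$ be the Euclidean projection of $\R^D$ onto the simplex, and define
\[
\Psi_\alpha\big((y_v)_{v\in S_j}\big)=\prod_{v\in S_j}P(y_v)(\alpha_v).
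\]
Then $|\Psi_\alpha(y)-\Psi_\alpha(y')|\le\sum_v\|y_v-y'_v\|$. Put $\eta'=\eta/(2|D|^r)$ and choose $L$ with $2r(1-\eps)^L\le\eta'$. Choose $\tau>0$ so that Lemma~\ref{lem:inv} holds with degree $L$ and error $\eta'$ for all spaces $(D^{S_j},\mu_j)$ and all $\Psi_\alpha$. None of these choices depends on $n$.

Call $u$ \emph{bad} if $\Inf_i(h_{u,v})>\tau$ for some $v$ and $i$. Label each bad $u$ with such an $i$. Influences are convex and at most $1$. So at least a $\tau/2$ fraction of the edges $uu'$ at a bad $u$ have $\Inf_{\pi_{uu'}^{-1}(i)}(f_{u',v})\ge\tau/2$. For each $u'$, at most $2|V|/(\eps\tau)$ coordinates have influence at least $\tau/2$ on some $f_{u',v}$. Label $u'$ with a uniformly random such coordinate, and choose all undefined labels arbitrarily.

If a $\xi$ fraction of $U$ is bad, this labeling satisfies at least a $\xi\eps\tau^2/(4|V|)$ fraction of the edges in expectation. That fraction is at most $\delta$. Taking $\delta\le\eta\eps\tau^2/(8|V|)$ gives $\xi\le\eta/2$.

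We now define $s$. Choose $u\in U$ uniformly, draw independent standard Gaussian vectors $\zeta_1,\dots,\zeta_n$, and put
\[
Y_{v,a,i}=\mu_v(a)+\langle b_{v,a}-\mu_v(a)b_0,\ \zeta_i\rangle .
\]
Expand $h_{u,v}$ in an orthonormal basis of $L^2(\mu_v)$, and replace each non-constant basis function $\chi(x_{v,i})$ by $\sum_a\chi(a)Y_{v,a,i}$. Call the result $H_v\in\R^D$. Draw $s(v)$ from $P(H_v)$, independently for each $v$.

For $v\in S_j$, the $Y_{v,a,i}$ have the same means and covariances as the indicators of the events $x_{v,i}=a$ under $\mu_j$. So, given $u$, the tuple $(H_v)_{v\in S_j}$ is distributed as the Gaussian version of $(h_{u,v})_{v\in S_j}$ over $(D^{S_j},\mu_j)$.

Suppose $u$ is not bad. Truncate both tuples to degree $L$ and apply Lemma~\ref{lem:inv}. The two truncations cost at most $\eta'$ in total. Since $P$ fixes the values of $h_{u,v}$, we obtain
\[
\Big|\Pr[s|_{S_j}=\alpha\mid u]-\E_x\prod_{v\in S_j}h_{u,v}(x_v)(\alpha_v)\Big|\le2\eta'.
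\]
Summing over $\alpha$ bounds the total variation distance by $|D|^r\eta'=\eta/2$. Averaging over $u$ in~\eqref{eq:law}, with $\xi\le\eta/2$, proves the claim.
\end{proof}

For (L2), take $\sigma$ from Claim~\ref{clm:yes}. Assign $t$ to $Z$ and use $\sigma$ on the other variables of $G$. An application of type $j$ is then violated only if the values of $\sigma$ on it violate $C_j$ or disagree with $t$ on $Z\cap S_j$. Under $\mu^*_j$ a disagreement has probability $0$, and $\dist(\sigma_j,\mu^*_j)\le2\eta$. So the cost is at most $Q(\lambda_0+2\eta W)<Q\lambda$.

For (L3), let $\sigma$ be an assignment of $G$ whose restriction $t'$ to $Z$ satisfies $C$. View $\sigma$ as an assignment of $G_0$, take $s$ from Claim~\ref{clm:no}, and overwrite $s$ on $Z$ with $t'$. The result satisfies $C$. It violates $C_j$ only if the original $s$ violates $C_j$ or disagrees with $t'$ on $Z\cap S_j$. Under $\sigma_j$ a disagreement has probability $0$. Taking expectations gives $\opt(F,C)\le\cost_G(\sigma)/Q+\eta W$, and hence $\cost_G(\sigma)>Q\beta$.
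\end{proof}

\begin{proof}[Proof of Part~2 of Theorem~\ref{thm:main}]
Since $1\le c<g$, some repair instance has $\opt(F,C)>c\cdot\sdp(F,C)$. Choose a rational $\lambda>\sdp(F,C)$ with $c\lambda<\opt(F,C)$. Apply Lemma~\ref{lem:lift} with $\beta=c\lambda$ and with $Q_0$ the denominator of $\lambda$. Add $C$ to $G$ with weight $k=Q\lambda$.

For a yes-instance the optimum is below $k$ by (L2), so $C$ lies in no optimal solution. For a no-instance, every assignment satisfying $C$ costs more than $ck$ by (L3). Since $F-C$ is satisfiable, so is $G$ by (L1). The optimum is therefore exactly $k$, and Observation~\ref{obs:hard} applies.
\end{proof}

\subsection{Constraint sets with equality}

Along a long path of equalities, vectors can rotate at almost no cost. This familiar weakness of the basic semidefinite program reduces it to the linear one, in line with~\cite{EVW}.

\begin{lemma}\label{lem:path}
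Suppose $\F$ contains equality, or is Boolean and contains $\neg x\vee y$. Let $C$ be a satisfiable application in an $\F$-formula $F$, and let $\eps>0$. There is an $\F$-formula $F'$ containing $C$ such that
\[
\opt(F'-C)=\opt(F-C),\qquad\opt(F',C)=\opt(F,C),\qquad\sdp(F',C)\le\lp(F,C)+\eps .
\]
Consequently $g(\F)=\glp(\F)$.
\end{lemma}
\begin{proof}
Two opposite implications of weight $M$ have the same cost as an equality of weight $M$ under any joint distribution of their variables. So we may use equalities in both cases.

Let $M$ exceed the total weight of $F$. For each $C_j\ne C$ and each position $i$, put a fresh variable in that position and join it to $v_{j,i}$ by a path of $L$ equalities of weight $M$. It never pays to violate one of them, which proves the two equations.

Take an optimal fractional assignment $\mu$ pinning $C$. For each variable $v$ of $F$, choose vectors $y_{v,a}$ whose Gram matrix is the covariance matrix of the indicators of the values $a$ under $\mu_v$. For each $j$, choose vectors $y_{j,i,a}$ in the same way for the events $x_i=a$ under $\mu_j$. Place these families in subspaces orthogonal to each other and to a unit vector $b_0$. On the path starting at $v=v_{j,i}$, give the variable at distance $q$ from $v$ the vectors
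\[
\mu_v(a)\,b_0+\cos\!\Big(\frac{q\pi}{2L}\Big)y_{v,a}+\sin\!\Big(\frac{q\pi}{2L}\Big)y_{j,i,a}\qquad(a\in D).
\]
The vectors at the fresh ends realize $\mu_j$, and $C$ is still pinned.

Put $\rho=\cos(\pi/(2L))$. Consecutive variables on a path realize the following distribution: with probability $\rho$ they share one sample from $\mu_v$, and otherwise they are independent samples. Each path thus costs at most $LM(1-\rho)\le M\pi^2/(8L)$. A large $L$ gives the inequality.

Finally, if $(F,C)$ is a repair instance, then so is $(F',C)$. Letting $\eps\to0$ gives $\glp(\F)\le g(\F)$.
\end{proof}

\begin{lemma}\label{lem:nec}
If $\F$ contains equality and $g=\glp(\F)<\infty$, then $\F$ has $|D|^2g$-Lipschitz anchored polymorphisms.
\end{lemma}
\begin{proof}
Fix $N$ and use the variables $(y,\nu)\in D\times\Delta_N$. For each $R\in\F$ and all tuples $x^0,x^1,\dots,x^N\in R$, let the formula $H$ contain $R((x^0_1,\nu_1),(x^0_2,\nu_2),\dots)$, where $\nu_i$ is the empirical distribution of $x^1_i,\dots,x^N_i$. The satisfying assignments of $H$ are the polymorphisms of arity $N+1$ that are symmetric in the last $N$ arguments. Let $E_1,\dots,E_p$, with $p\le|D|^2$, be the equalities $(y,\one_x)=(x,\one_x)$ for $y\ne x$. The assignments that also satisfy these are the anchored polymorphisms.

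A \emph{link} is a pair $e=\{(y,\nu),(y,\nu')\}$ with $\nu\ne\nu'$. Its length is $|e|=\dist(\nu,\nu')$, and an assignment \emph{cuts} $e$ if it gives its two variables different values. Give the links arbitrary non-negative integer weights $w_e$, and let $\lambda=\sum_ew_e|e|$.

Consider the fractional assignment that gives $(y,\nu)$ the distribution $\nu$. It has cost $0$ on $H$, using the empirical distribution of $x^1,\dots,x^N$. It pins every $E_i$. An optimal coupling violates the equality across a link $e$ with probability $|e|$.

We construct assignments $f_0,\dots,f_p$ such that $f_i$ satisfies $H,E_1,\dots,E_i$ and cuts links of total weight at most $ig\lambda$. Start with $f_0(y;\nu)=y$. Given $f_{i-1}$, let $F$ consist of:
\begin{itemize}
\item $H$ and $E_1,\dots,E_{i-1}$, each application with weight above $g\lambda$;
\item an equality of weight $w_e$ across each link $e$ of positive weight that $f_{i-1}$ does not cut;
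\item $E_i$, with weight $1$.
\end{itemize}
Then $(F,E_i)$ is a repair instance with $\lp(F,E_i)\le\lambda$. So some $f_i$ satisfies $E_i$ and has cost at most $g\lambda$ on $F$. It satisfies all heavy applications, and it cuts additional links of weight at most $g\lambda$.

Put $K=|D|^2g$. We have shown that for every non-negative integer weighting, some anchored polymorphism $f$ has $\sum_ew_e\big([f\text{ cuts }e]-K|e|\big)\le0$. By scaling and continuity this holds for real weightings too. The minimax theorem gives a distribution on anchored polymorphisms that cuts each link $e$ with probability at most $K|e|$.
\end{proof}

Lemmas~\ref{lem:round}, \ref{lem:path} and~\ref{lem:nec} prove Part~3 of Theorem~\ref{thm:main}. Hardness for a concrete constraint set now follows from a small example.

\begin{proof}[Proof of the second half of Theorem~\ref{thm:lin}]
Let $p$ be a prime with $p^2\mid m$, and put $q=m/p$. Let $F$ consist of the equations
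\[
z=qx,\qquad y=(1+q)x,\qquad y=x,
\]
together with the equation $C\colon z=q$. The all-zero assignment satisfies $F-C$. The whole formula implies $x=x+q$, so $\opt(F,C)\ge1$.

Pin $z=q$, and make $x$ and $y$ uniform on $A=\{a\in\Z_m:a\equiv1\bmod p\}$. Every $a\in A$ has $qa=q$. Multiplication by $1+q$ therefore acts on $A$ as $a\mapsto a+q$, which permutes $A$ because $p\mid q$. Each equation thus has a distribution on its satisfying pairs with these marginals, and $\lp(F,C)=0$. Since $\F_m$ contains equality, $g(\F_m)=\glp(\F_m)=\infty$. Part~2 of Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\subsection{Constraint sets containing the 2-clauses}

Let $\mathcal B_d$ consist of $x\vee y$, $\neg x\vee y$, $\neg x\vee\neg y$ and the relation $\bigwedge_{i=1}^d(\neg x_i\vee y_i)$ of arity $2d$. In particular, $\mathcal B_1$ gives \textsc{Min 2CNF-Deletion}.

\begin{lemma}\label{lem:2d}
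For every $d\ge1$ we have $g(\mathcal B_d)=2d$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:bij} and~\ref{lem:path}, it suffices to show $\glp(\mathcal B_d)\ge2d$. Take variables $p_0,\dots,p_{2d},q$ and five applications of weight $1$:
\[
C=(p_0\vee p_0),\quad\bigwedge_{i\text{ odd}}(\neg p_{i-1}\vee p_i),\quad\bigwedge_{i\text{ even}}(\neg p_{i-1}\vee p_i),\quad\neg p_{2d}\vee q,\quad\neg p_{2d}\vee\neg q,
\]
where $1\le i\le2d$. The all-zero assignment violates only $C$. The formula is unsatisfiable, so $\opt(F,C)\ge1$.

Let $p_i$ be true with probability $1-i/(4d)$, and $q$ with probability $1/2$. This pins $C$, and the last two clauses cost nothing. Within each conjunction the pairs $(p_{i-1},p_i)$ are disjoint. Set all of them to $(1,0)$ on one common event of probability $1/(4d)$. Outside that event, give the $i$-th pair the value $(1,1)$ with total mass $1-i/(4d)$ and $(0,0)$ with total mass $(i-1)/(4d)$. The marginals are correct, so $\lp(F,C)\le2/(4d)=1/(2d)$.
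\end{proof}

The next lemma completes Part~2 of Theorem~\ref{thm:boolean}. To gain the additive $1$, we add a cost that every assignment pays but the relaxation does not see. A switch then ensures that deleting the target application costs exactly $k$, for yes-instances and no-instances alike.

\begin{lemma}\label{lem:exact}
Let $\F\supseteq\mathcal B_1$ be Boolean and let $1\le c<g(\F)+1$. Under the UGC, \textsc{$c$-essential Detection for} $\minF$ is NP-hard.
\end{lemma}
\begin{proof}
Since $g(\F)\ge g(\mathcal B_1)=2$, we may assume $c\ge2$. Then some repair instance has $\opt(F_0,C)>(c-1)\,\lp(F_0,C)$. After scaling its weights, there is an integer $h>\lp(F_0,C)$ with $(c-1)h<\opt(F_0,C)$.

Take two fresh variables and add all four clauses that contain one literal of each, with weight $h$ apiece. Every assignment violates exactly one of them. With uniform marginals they have fractional cost $0$. Applying Lemma~\ref{lem:path} to the result gives a formula $F$ with
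\[
\opt(F-C)=h,\qquad\sdp(F,C)<h,\qquad\opt(F,C)=\opt(F_0,C)+h>ch .
\]
Fix $s$ with $\cost_{F-C}(s)=h$, and fix $\beta$ with $ch<\beta<\opt(F,C)$. Apply Lemma~\ref{lem:lift} with $\lambda=h$ and $Q_0\ge c/(\beta-ch)$. Put $k=Qh+1$, so that $Q\beta\ge ck$.

Add to $G$ a fresh variable $x$ and the application $C^*=(x\vee x)$ of weight $1$. Also add the following 2-clauses, each of weight $\lceil c\rceil k+1$:
\[
x\to\big(z=t(z)\big)\ \text{ for all }z\in Z,\qquad
\neg x\to\big(y=s(\phi(y))\big)\ \text{ for all variables $y$ of $G$}.
\]
An assignment with $x=0$ either violates a heavy clause or equals $s\circ\phi$ on $G$. By (L1), the least cost with $x=0$ is exactly $Qh+1=k$.

For a yes-instance, (L2) gives an assignment with $x=1$ and cost below $k$. So $C^*$ lies in no optimal solution. For a no-instance, an assignment with $x=1$ either violates a heavy clause or satisfies $C$. By (L3), its cost exceeds $ck$ in both cases. The optimum is then $k$, and Observation~\ref{obs:hard} applies to $C^*$.
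\end{proof}

\subsection{Affine Boolean constraint sets}

Let $\mathrm{XOR}_4$ and $\mathrm{XNOR}_4$ state that four bits have odd and even sum, respectively.

\begin{proof}[Proof of Part~3 of Theorem~\ref{thm:boolean}]
Jansen and Verhaegh~\cite[Section~4]{JV} show, by means of essential implementations, that for every such $\F$ the $c$-essential detection problem for $\{\mathrm{XOR}_4,\mathrm{XNOR}_4\}$ reduces to the one for $\F$. That reduction uses no conjecture. It remains to prove hardness for this pair of relations.

Put $\eps=1/(4c+4)$. Given $m$ equations $x+y+z=e$ over $\Z_2$, it is NP-hard to decide whether some assignment violates at most $\eps m$ of them or every assignment violates at least $(\frac12-\eps)m$~\cite{Has}. We may assume $m>4c$.

Take fresh variables $u_0,u_1$, and represent each equation by $\mathrm{XNOR}_4(x,y,z,u_e)$ with weight $1$. Add $C=\mathrm{XOR}_4(u_0,u_0,u_0,u_1)$, which says $u_0\ne u_1$, with weight $k=\lfloor\eps m\rfloor+1$. Call the result $F$. The all-zero assignment violates only $C$.

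Complementing all variables preserves the cost. In an assignment satisfying $C$ we may therefore assume $u_0=0$ and $u_1=1$. So $\opt(F,C)$ is the least number of violated equations. In the first case this is below $k$, and $C$ lies in no optimal solution. In the second it is at least $(\frac12-\eps)m=c\eps m+m/4>ck$, and $\opt(F)=k$. Observation~\ref{obs:hard} applies.
\end{proof}

\section{Conclusion and Discussion}\label{sec:concl}

Assuming the UGC and $\mathrm{P}\ne\mathrm{NP}$, essential constraint applications can be detected for some constant exactly when the repair gap is finite. The threshold for the constant lies between $g(\F)$ and $g(\F)+1$. It equals $g(\F)+1$ for Boolean sets that contain the 2-clauses.

Three questions remain open. First, our criterion is not a finite test like the Boolean one, and we do not know whether finiteness of $g(\F)$ is decidable. Second, we proved the polymorphism condition necessary only in the presence of equality. Removing that assumption would parallel a conjecture of Dalmau, Krokhin and Manokaran~\cite{DKM} on approximation, and it would be interesting to do so alongside closing the additive gap of $1$. Third, equations modulo $4$ show that an FPT algorithm does not imply efficient detection. Does efficient detection always imply a constant-factor FPT approximation?

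\begin{thebibliography}{99}

\bibitem{BEM} \'E. Bonnet, L. Egri and D. Marx. Fixed-parameter approximability of Boolean MinCSPs. In \emph{ESA 2016}, LIPIcs 57, 18:1--18:18.

\bibitem{BJK} B. M. Bumpus, B. M. P. Jansen and J. J. H. de Kroon. Search-space reduction via essential vertices. \emph{SIAM J. Discrete Math.} 38(3):2392--2415, 2024.

\bibitem{CD} H. Chen and V. Dalmau. (Smart) look-ahead arc consistency and the pursuit of CSP tractability. In \emph{CP 2004}, LNCS 3258, 182--196.

\bibitem{DJOOW} K. K. Dabrowski, P. Jonsson, S. Ordyniak, G. Osipov and M. Wahlstr\"om. Optimal FPT-approximability for modular linear equations. arXiv:2604.10369, 2026.

\bibitem{DKM} V. Dalmau, A. Krokhin and R. Manokaran. Towards a characterization of constant-factor approximable finite-valued CSPs. \emph{J. Comput. Syst. Sci.} 97:14--27, 2018.

\bibitem{EVW} A. Ene, J. Vondr\'ak and Y. Wu. Local distribution and the symmetry gap: approximability of multiway partitioning problems. In \emph{SODA 2013}. Full version: arXiv:1503.03905.

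\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Has} J. H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM} 48(4):798--859, 2001.

\bibitem{IM} M. Isaksson and E. Mossel. Maximally stable Gaussian partitions with discrete applications. \emph{Israel J. Math.} 189:347--396, 2012.

\bibitem{IWY} Y. Iwata, M. Wahlstr\"om and Y. Yoshida. Half-integrality, LP-branching, and FPT algorithms. \emph{SIAM J. Comput.} 45(4):1377--1411, 2016.

\bibitem{JV} B. M. P. Jansen and R. F. A. Verhaegh. Search-space reduction for Boolean MinCSPs via essential constraints. In \emph{SWAT 2026}. arXiv:2606.00770.

\bibitem{JVrev} B. M. P. Jansen and R. F. A. Verhaegh. Search-space reduction via essential vertices revisited: Vertex multicut and cograph deletion. \emph{J. Comput. Syst. Sci.} 156:103730, 2026.

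\bibitem{Khot} S. Khot. On the power of unique 2-prover 1-round games. In \emph{STOC 2002}, 767--775.

\bibitem{KR} S. Khot and O. Regev. Vertex cover might be hard to approximate to within $2-\eps$. \emph{J. Comput. Syst. Sci.} 74(3):335--349, 2008.

\bibitem{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171(1):295--341, 2010.

\bibitem{OAI} OpenAI. The Unique Games Theorem. Preprint, September 2026. \texttt{github.com/openai/math}.

\bibitem{Rag} P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? In \emph{STOC 2008}, 245--254.

\end{thebibliography}
\end{document}
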